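# Polynomial bounds for nearly perfect graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that a graph is perfect if all its induced subgraphs $H$ satisfy $\theta(H)=\alpha(H)$, or if they all satisfy $|H|\le\alpha(H)\omega(H)$. In 1987 Gyárfás conjectured that the chromatic number stays bounded by a function of the clique number when an additive error is allowed in these conditions. Scott and Seymour proved both conjectures, with doubly exponential bounds. We prove that in both cases the chromatic number is bounded by a polynomial in the clique number. Separately, we prove $R(3,k+1)\ge R(3,k)+4$ for all $k\ge4$, which settles the Ramsey twins conjecture of Gyárfás, Sebő and Trotignon.

## 1. Introduction

We write $\chi,\omega,\alpha,\theta$ for the chromatic, clique, stability and clique cover numbers, and $|H|$ for the number of vertices of $H$. The *gap* of $H$ is $\theta(H)-\alpha(H)$. Gyárfás, Sebő and Trotignon [8] studied the smallest graphs of a given gap, as a first step towards understanding the graphs whose induced subgraphs all have gap at most $t$.

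For $t=0$ these graphs satisfy $\chi=\omega$, by Lovász's perfect graph theorem [10]. The basic question for $t>0$ is how much of this theorem survives. Our main result is the following.

**Theorem 1.** *For every integer $t\ge0$ there is a constant $K_t$ with the following property. Let $G$ be a graph such that either*

1. *$\theta(H)\le\alpha(H)+t$ for every induced subgraph $H$ of $G$, or*
2. *$|H|\le\alpha(H)\omega(H)+t$ for every induced subgraph $H$ of $G$.*

*Then*
$$\chi(G)\le K_t\,\omega(G)^{17t^2+98t+1}.$$

Thus, if a hereditary class satisfies $\chi\le\omega+t$, then the class of its complements is polynomially $\chi$-bounded.

### Previous results

Gyárfás conjectured that $\chi$ is bounded by some function of $\omega$ in case 1, and in case 2 with $t=1$ [6, Conjectures 6.3 and 6.8]. The first statement is known as his complementation conjecture. After partial results in [7], Scott and Seymour [15] proved both.

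Their bound, to my knowledge the best in the literature, is at least $2^{2^{\omega+2}}$. It inherits this size from their bound for graphs with no odd hole [14]. Their induction also loses a constant factor each time $\omega$ increases by one, so even a polynomial bound for graphs with no odd hole would leave it exponential. A polynomial bound does not follow from general principles either, since $\chi$-bounded classes need not be polynomially $\chi$-bounded [1].

Polynomial bounds were known under related hypotheses, for instance for graphs without $k$ pairwise anticomplete holes that are each odd or of length four [4]. That class does not contain all perfect graphs. In the other direction, Lan and Zhong [9] recently showed that $\chi-\omega$ is unbounded in case 2 with $t=1$.

### Further results

Two vertex sets are *complete* if they are disjoint and all edges between them are present. They are *anticomplete* if they are disjoint and no such edge is present. An *odd hole* is an induced odd cycle of length at least five, and an *odd antihole* is an odd hole of the complement. A graph is *$H$-free* if it has no induced copy of $H$.

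Let $H_0$ be a single vertex. To construct $H_j$, take two copies of $H_{j-1}$, complete to each other, and add an induced path $a$–$c$–$b$. Join $a$ to all of the first copy and $b$ to all of the second, and add no other edges. Thus $H_1=C_5$. Most of the proof of Theorem 1 goes into the following statement.

**Theorem 2.** *Let $j\ge1$, $t\ge0$, $m\ge1$ and $w\ge\max\{100,6^{|H_{j-1}|}\}$ be integers. Let $G$ be $H_j$-free, with $\omega(G)\le w$ and with no $t+1$ pairwise anticomplete odd holes. If every induced subgraph of $G$ with no odd hole is $m$-colourable, then*
$$\chi(G)\le w^{(17j+65)t}\,m.$$

The formulas for the maximum gap in [8] depend on differences of consecutive Ramsey numbers. The best known general lower bound was $R(3,k+1)\ge R(3,k)+3$, due to Burr, Erdős, Faudree and Schelp [2]; see also [16]. It was conjectured in [8] that the only consecutive values at distance three are $3,6$ and $6,9$. Section 5 proves this, independently of the rest of the paper.

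**Theorem 3.** *$R(3,k+1)\ge R(3,k)+4$ for every $k\ge4$.*

I have not optimized the exponent in Theorem 1, and I do not know whether a linear bound holds. Theorem 3 does not settle the conjecture of Erdős and Sós that these differences tend to infinity.

### Method and quoted results

We use induction on $t$ rather than on $\omega$. The main step finds an odd hole anticomplete to a set that retains a polynomial fraction of the chromatic number. This strategy is related to "self-isolation" in [4]. We treat chromatic number as a notion of size, with sparse and dense pairs of sets, as in Nguyen's work [11, 12].

The difficulty is that chromatic number is only subadditive, so double counting is unavailable. Lemmas 2.4 and 3.3 take its place.

Theorems 1 and 2 rely on three published results.

* **Strong perfect graph theorem** [3]. A graph with no odd hole and no odd antihole satisfies $\chi=\omega$.
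* **Chvátal–Lovász theorem** [5]. Every finite digraph has an independent set $Q$ such that every vertex has a directed path of length at most two to $Q$.
* **Scott–Seymour lemma** [15, Theorem 3.1]. Let $C$ be a shortest odd hole of a graph. Call a vertex outside $C$ *major* if its neighbours in $C$ are not contained in a three-vertex path of $C$. Then there is a set $Z$ of at most six vertices such that every major vertex belongs to $Z$ or has a neighbour in $Z$.

## 2. Forks in graphs with a submeasure

We need the results of this section both for a graph and for its complement, so we state them abstractly.

Let $\Gamma$ be a finite graph on $V$. Let $N(v)$ be the open neighbourhood of $v$, and let $N(Z)=\bigcup_{z\in Z}N(z)$. If $\Gamma[Z]$ has no isolated vertex, then $V\setminus N(Z)$ is anticomplete to $Z$.

Let $\nu$ be a *submeasure* on $V$, that is, a monotone subadditive real function on subsets of $V$ with $\nu(\emptyset)=0$. In the applications $\nu(X)=\chi(G[X])$, and $\Gamma$ is $G$ or $\overline G$.

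Fix an integer $w\ge100$ and a real number $m\ge1$. Throughout this section we assume a packing condition.

> **(P)** There is a family of nonempty sets of size at most $w$, called *pieces*, such that every $X$ with $\nu(X)>m$ contains a piece, and no $w+1$ pieces are pairwise complete.

If $\omega(\Gamma)\le w$, then (P) holds with single vertices as pieces. We sometimes also assume one of the following.

> **(S)** If $\mu\ge m$ and $\nu(X\cap N(v))\le\mu$ for all $v\in X$, then $\nu(X)\le2w\mu$.
>
> **(D)** Every $X$ with $\nu(X)>m$ contains a set $Z$ with $|Z|\le w$ and $\nu(V\setminus N(Z))\le m$.

Condition (D) implies (S), since for $X$ as in (S) it gives $\nu(X)\le w\mu+m$.

**Lemma 2.1.** *For every $X\subseteq V$ and $\mu\ge m$, the set $F=\{v\in X:\nu(X\setminus N(v))\le\mu\}$ satisfies $\nu(F)\le2w^2\mu$.*

*Proof.* Suppose not. Choose pieces in $F$ one at a time, each complete to all the earlier ones. When at most $w$ pieces have been chosen, they have at most $w^2$ vertices in total. Their common neighbourhood in $F$ then has submeasure greater than $w^2\mu\ge m$, so it contains another piece. We obtain $w+1$ pairwise complete pieces, contrary to (P). ∎

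The next lemma finds a set that cannot be cut into two large, almost complete parts.

**Lemma 2.2.** *Let $\lambda\ge m$ and $\nu(X)>w^2\lambda$. Then there is $A\subseteq X$ with $\nu(A)>\lambda$ and the following property.*

$(*)$ *Suppose $m\le\mu\le\lambda$ and $A$ is the disjoint union of $U,W,R$, where $\nu(U)>m$, $\nu(R)\le\mu$, and $\nu(W\setminus N(u))\le\mu/w^2$ for all $u\in U$. Then $\nu(W)\le2\mu$.*

*Proof.* Let $p(Y)$ be the maximum number of pairwise complete pieces in $Y$, so $p(Y)\le w$. Choose $A\subseteq X$ minimal under inclusion subject to
$$\nu(A)>\lambda\max\{p(A),1\}^2 .$$
The set $X$ satisfies this inequality, so $A$ exists.

Let $U,W,R$ be as in $(*)$. Take $i=p(U)\ge1$ pairwise complete pieces in $U$, and let $W'$ be their common neighbourhood in $W$. Then $\nu(W\setminus W')\le\mu$. If $\nu(W')\le m$, we are done.

Otherwise $i'=p(W')\ge1$ and $p(A)\ge i+i'$. Both $U$ and $W'$ are proper subsets of $A$. By minimality,
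$$\nu(A)\le\lambda i^2+\lambda i'^2+2\mu\le\lambda(i+i')^2\le\lambda p(A)^2,$$
a contradiction. ∎

**Lemma 2.3.** *Assume (S). Let $\mu\ge m$ and $\nu(X)>w^7\mu$. Then there are $c\in X$ and $R\subseteq X\cap N(c)$ such that $\nu(R)>\mu$ and*
$$\nu\bigl(X\setminus(N(c)\cup N(a))\bigr)>\mu\qquad\text{for all }a\in R.$$

*Proof.* Take $A$ from Lemma 2.2 with $\lambda=w^5\mu$. By Lemma 2.1, the vertices $v\in A$ with $\nu(A\setminus N(v))\le2w^2\mu$ form a set of submeasure at most $4w^4\mu$. By (S), those with $\nu(A\cap N(v))\le2w^2\mu$ form a set of submeasure at most $4w^3\mu$. So some $c\in A$ belongs to neither set. Put
$$W=A\setminus N(c),\qquad R=\{a\in A\cap N(c):\nu(W\setminus N(a))>\mu\},$$
and $U=(A\cap N(c))\setminus R$.

If $\nu(R)\le\mu$, then $\nu(U)>m$. Property $(*)$ with parameter $w^2\mu$ then gives $\nu(W)\le2w^2\mu$, contrary to the choice of $c$. Hence $\nu(R)>\mu$. ∎

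Suppose now that sets $T(a)\subseteq V$ are assigned to some vertices $a$. We write
$$d(a,b)=\nu(T(b)\setminus T(a)).$$
This function need not be symmetric, but it satisfies $d(a,b)\le d(a,x)+d(x,b)$.

The next lemma is the key step. If $T(a)$ almost contains $T(b)$ for most *non-neighbours* $b$ of $a$, then within a large subset this holds for most $b$, adjacent to $a$ or not.

**Lemma 2.4.** *Let $s\ge m$ and $\nu(X)>w^8s$, and let sets $T(a)$ be given for $a\in X$. Suppose that for every $a\in X$ the set*
$$E(a)=\{b\in X\setminus N(a):d(a,b)>s\}$$
*has submeasure at most $s$. Then there is $F\subseteq X$ with $\nu(F)>w^5s$ and the following property. For every nonempty $Z\subseteq F$ with $|Z|\le w$, all $b\in F$ outside a set of submeasure at most $w^4s$ satisfy*
$$\nu\Bigl(T(b)\setminus\bigcap_{z\in Z}T(z)\Bigr)\le3w^2s .$$

*Proof.* Take $A$ from Lemma 2.2 with $\lambda=w^6s$, and put
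$$F=\{a\in A:\nu(A\setminus N(a))>2s\}.$$
By Lemma 2.1, $\nu(F)>w^6s-4w^2s>w^5s$.

Fix $a\in F$, and partition $A$ into layers
$$L_i=\{b\in A:(i-1)s<d(a,b)\le is\},\qquad i=0,1,2,\dots$$
The set $L_0\cup L_1$ contains $(A\setminus N(a))\setminus E(a)$, so $\nu(L_0\cup L_1)>s\ge m$. The triangle inequality gives
$$L_k\setminus N(x)\subseteq E(x)\qquad\text{whenever }x\in L_i\text{ and }k\ge i+2. \tag{1}$$

Suppose that each of $L_2,L_4,\dots,L_{2w+2}$ has submeasure greater than $2w^2s$. Then we can choose a piece in each of these layers in turn, complete to all the earlier pieces. Indeed, by (1), the earlier pieces exclude a set of submeasure at most $w^2s$. This contradicts (P).

Hence $\nu(L_i)\le2w^2s$ for some $i$ with $2\le i\le2w+2$. Apply $(*)$ with
$$\mu=2w^2s,\qquad U=\bigcup_{k<i}L_k,\qquad R=L_i,\qquad W=\bigcup_{k>i}L_k.$$
Its hypotheses hold because $U\supseteq L_0\cup L_1$, and because $W\setminus N(u)\subseteq E(u)$ for $u\in U$ by (1). Thus $\nu(W)\le4w^2s$, and so
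$$\nu(\{b\in A:d(a,b)>3ws\})\le4w^2s .$$

This holds for every $a\in F$. Given $Z$, discard these exceptional sets for all $a\in Z$. Their union has submeasure at most $4w^3s\le w^4s$. Each remaining $b$ satisfies $\sum_{z\in Z}d(z,b)\le3w^2s$, which proves the lemma. ∎

A *$\mu$-fork in $X$* is a triple $(c,a,b)$ of vertices of $X$ such that $a$–$c$–$b$ is an induced path and the two sets
$$X_a=(X\cap N(a))\setminus(N(b)\cup N(c)),\qquad X_b=(X\cap N(b))\setminus(N(a)\cup N(c))$$
both have submeasure greater than $\mu$. These sets are disjoint and avoid $a,b,c$. Any edge between them forms an induced $C_5$ with $a,c,b$.

We need forks whose vertices avoid small sets that depend on earlier choices. A *$\mu$-rule* is a function $\beta$ that assigns to each $S\subseteq V$ a set $\beta(S)$ of submeasure at most $\mu$. A sequence $v_1,\dots,v_r$ *obeys* $\beta$ if $v_i\notin\beta(\{v_1,\dots,v_{i-1}\})$ for every $i$.

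**Lemma 2.5.** *Assume (D). Let $\mu\ge m$, let $\beta$ be a $\mu$-rule, and let $\nu(X)>w^{16}\mu$. Then there is a $\mu$-fork $(c,a,b)$ in $X$ that obeys $\beta$.*

*Proof.* Apply Lemma 2.3 to $X\setminus\beta(\emptyset)$ with parameter $3w^8\mu$, and remove $\beta(\{c\})$ from the resulting set. We obtain $c\in X\setminus\beta(\emptyset)$ and $R\subseteq(X\cap N(c))\setminus\beta(\{c\})$ with $\nu(R)>2w^8\mu$. Moreover, the sets $T(a)=X\setminus(N(c)\cup N(a))$ satisfy
$$\nu(T(a))>3w^8\mu\qquad\text{for all }a\in R. \tag{2}$$
For distinct nonadjacent $a,b\in R$ we have $X_a=T(b)\setminus T(a)$ and $X_b=T(a)\cap N(b)$.

Suppose the required fork does not exist. Fix $a\in R$, and let $b\in R\setminus N(a)$ satisfy $d(a,b)>2\mu$. Then either $b\in\beta(\{c,a\})$ or $\nu(T(a)\cap N(b))\le\mu$. The vertices $b$ with the latter property form a set of submeasure at most $m$. Otherwise (D), applied to that set, would give $\nu(T(a))\le w\mu+m$, contrary to (2).

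So Lemma 2.4 applies to $R$ with $s=2\mu$. Let $F$ be the set it provides, and take $Z\subseteq F$ from (D). The set $Z$ is nonempty, and $\bigcap_{z\in Z}T(z)\subseteq V\setminus N(Z)$ has submeasure at most $m$. Hence some $b\in F$ satisfies $\nu(T(b))\le6w^2\mu+m$, contrary to (2). ∎

**Corollary 2.6.** *If (D) holds and $\Gamma$ is $C_5$-free, then $\nu(V)\le w^{16}m$.*

*Proof.* Otherwise Lemma 2.5 gives an $m$-fork in $X=V$. Its sets $X_a,X_b$ are anticomplete, as $\Gamma$ is $C_5$-free. Take $Z\subseteq X_a$ from (D). Then $X_b\subseteq V\setminus N(Z)$, so $\nu(X_b)\le m$, a contradiction. ∎

**Proposition 2.7.** *Assume that (D) holds with sets $Z$ of size at most five. If $j\ge1$, $w\ge6^{|H_{j-1}|}$ and $\Gamma$ is $H_j$-free, then $\nu(V)\le w^{17j}m$.*

*Proof.* For a set $Y$ with $\nu(Y)>6m$, define
$$B(Y)=\{v\in V:\nu(Y\cap N(v))<\nu(Y)/6\}.$$
For other $Y$, put $B(Y)=\emptyset$. We always have $\nu(B(Y))\le m$. Otherwise (D), applied to $B(Y)$, gives $\nu(Y)\le5\nu(Y)/6+m$, that is, $\nu(Y)\le6m$.

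We prove the following claim by induction on $i=0,\dots,j$. The case $i=j$, $s=m$ implies the proposition.

> If $s\ge m$, $\beta$ is an $s$-rule and $\nu(X)>w^{17i}s$, then $X$ contains an induced copy of $H_i$ whose vertices, in some order, obey $\beta$.

For $i=0$, take any vertex of $X\setminus\beta(\emptyset)$.

Let $i\ge1$ and put $\mu=w^{17(i-1)+1}s$. Lemma 2.5 gives a $\mu$-fork $(c,a,b)$ in $X$ that obeys $\beta$. For $S\subseteq V$, let $Y(S)$ be the set of vertices of $X_b$ adjacent to every vertex of $S$, and put
$$\beta'(S)=\beta(S\cup\{c,a,b\})\cup B(Y(S)).$$
This is a $2s$-rule, and $\nu(X_a)>w^{17(i-1)}\cdot2s$. By induction, $X_a$ contains a copy of $H_{i-1}$ whose vertices $v_1,\dots,v_h$ obey $\beta'$. Note that $6^h\le w$.

For $0\le r\le h$ we have
$$\nu(Y(\{v_1,\dots,v_r\}))>6^{-r}\mu .$$
This holds for $r=0$. If it holds for some $r<h$, then the left side exceeds $6\mu/w\ge6m$. Since $v_{r+1}\notin B(Y(\{v_1,\dots,v_r\}))$, it then holds for $r+1$.

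Put $S_1=\{v_1,\dots,v_h\}$. Then $\nu(Y(S_1))>\mu/w=w^{17(i-1)}s$. By induction, $Y(S_1)$ contains a copy $S_2$ of $H_{i-1}$ that obeys the $s$-rule $S\mapsto\beta(S\cup S_1\cup\{c,a,b\})$. The vertices $c,a,b$, followed by $S_1$ and then $S_2$, induce $H_i$ and obey $\beta$. ∎

## 3. Long odd holes

From now on $\chi(X)$ means $\chi(G[X])$. An odd hole can be arbitrarily long compared with $\omega$, so we cannot bound the chromatic number of its neighbourhood by summing over its vertices. This section overcomes that difficulty.

**Proposition 3.1.** *Let $w\ge100$ and $m\ge1$ be integers, and let $G$ be a $C_5$-free graph on $V$ with $\omega(G)\le w$. Suppose that every $X$ with $\chi(X)>m$ contains an odd hole, and that $\chi(V\setminus N(C))\le m$ for every odd hole $C$. Then $\chi(G)\le w^{65}m$.*

Assume these hypotheses throughout the section. We use Section 2 with $\Gamma=G$, $\nu=\chi$, and single vertices as pieces. Two facts are immediate.

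**(F1)** *No two anticomplete sets both have chromatic number greater than $m$.*

Otherwise the first contains an odd hole $C$, and the second lies in $V\setminus N(C)$.

**(F2)** *If $a$–$c$–$b$ is an induced path and $Y\subseteq V\setminus N(c)$, then one of $(Y\cap N(a))\setminus N(b)$ and $(Y\cap N(b))\setminus N(a)$ has chromatic number at most $m$.*

These sets are anticomplete because $G$ is $C_5$-free, so (F1) applies.

**Lemma 3.2.** *Every $X\subseteq V$ contains a set $Z$ with $|Z|\le27$ and $\chi(X\setminus N(Z))\le31m$. In particular, (S) holds.*

*Proof.* If $\chi(X)\le m$, take $Z=\emptyset$. Otherwise work in $G[X]$, and let $C=c_0c_1\dots c_{n-1}$ be a shortest odd hole, with indices modulo $n\ge7$. Start with the set $Z$ of at most six vertices given by the Scott–Seymour lemma.

We treat the non-major neighbours of $C$ as in [15, Section 2]. For $\tau\in\{0,1,2\}$, let $X_i^\tau$ consist of the vertices of $X\setminus V(C)$ that are adjacent to $c_i$ and $c_{i+\tau}$ and have no neighbour in $C$ outside $\{c_i,\dots,c_{i+\tau}\}$.

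Suppose $u\in X_i^\tau$ is adjacent to $v\in X_{i+\ell}^\tau$, where $4\le\ell\le n-4$. The paths $c_{i+\tau}\dots c_{i+\ell}$ and $c_{i+\ell+\tau}\dots c_{i+n}$ each form an induced cycle with $u,v$. The lengths of these cycles are $\ell-\tau+3$ and $n-\ell-\tau+3$. Both lie between $5$ and $n-1$, and their sum is odd. This contradicts the choice of $C$.

So, for fixed $\tau$, each $X_i^\tau$ has edges to at most six of the other sets $X_k^\tau$. By (F1), at most seven of these sets have chromatic number greater than $m$. For each such $X_i^\tau$, add $c_i$ to $Z$. The remaining sets can be divided into seven families of pairwise anticomplete sets, so their union is $7m$-colourable.

After doing this for all three values of $\tau$, we have $|Z|\le27$. The set $X\setminus N(Z)$ is covered by three $7m$-colourable sets, the $m$-colourable set $X\setminus N(C)$, the hole $C$, and at most six major vertices. Its chromatic number is at most $22m+9\le31m$.

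Condition (S) follows because $27\mu+31m\le2w\mu$ for $\mu\ge m$. ∎

Say that $A$ is *sparse to* $B$ if $A,B$ are disjoint and $\chi(B\cap N(a))\le2m$ for every $a\in A$. This relation passes to subsets, but it need not be symmetric. We will contradict Lemma 3.2 by finding 32 large sets, each sparse to all the others.

**Lemma 3.3.** *Let $c\in V$, $R\subseteq N(c)$, $Y\subseteq V\setminus N(c)$ and $\mu>0$. Suppose $\chi(R)>w\mu$ and $\chi(Y\setminus N(a))>\mu$ for all $a\in R$. Then there are $R'\subseteq R$ and $Y'\subseteq Y$, both of chromatic number greater than $\mu$, such that $R'$ is sparse to $Y'$.*

*Proof.* Put $T(a)=Y\setminus N(a)$. Form a digraph on $R$ with an arc $a\to b$ whenever $a\ne b$ and $d(a,b)\le m$. By (F2), any two vertices that are nonadjacent in $G$ are joined by an arc. So the set $Q$ given by the Chvátal–Lovász theorem is a clique of $G$, and $|Q|\le w$.

Therefore, for some $q\in Q$, the set $R'$ of vertices with a directed path of length at most two to $q$ has $\chi(R')>\mu$. Put $Y'=T(q)$. For every $a\in R'$ we have $\chi(Y'\cap N(a))=d(a,q)\le2m$. ∎

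Next we show that if $A$ is sparse to $B$, then the vertices of $B$ that are almost complete to $A$ have small chromatic number.

**Lemma 3.4.** *Let $\mu>0$. If $A$ is sparse to $B$ and $\chi(A)>2\mu$, then*
$$B^*=\{b\in B:\chi(A\setminus N(b))\le\mu\}$$
*has chromatic number at most $w^{10}m$.*

*Proof.* Put $s=w^2m$, and $T(b)=B^*\setminus N(b)$ for $b\in B^*$. Any two distinct nonadjacent $a,b\in B^*$ have a common neighbour $c\in A$, because $\chi(A)>2\mu$. Since $\chi(B^*\cap N(c))\le2m$, applying (F2) to $Y=B^*\setminus N(c)$ gives
$$\min\{d(a,b),d(b,a)\}\le3m .$$

Let $E(a)=\{b\in T(a):d(a,b)>s\}$. For every $b\in E(a)$,
$$\chi(E(a)\cap N(b))\le\chi(T(a)\cap N(b))=d(b,a)\le3m.$$
By (S), $\chi(E(a))\le6wm\le s$.

Suppose that $\chi(B^*)>w^{10}m=w^8s$. Take $F\subseteq B^*$ from Lemma 2.4, and then $Z\subseteq F$ from Lemma 3.2. The set $Z$ is nonempty since $\chi(F)>31m$. Also $F\cap\bigcap_{z\in Z}T(z)=F\setminus N(Z)$ is $31m$-colourable. So all $b\in F$ outside a set of chromatic number at most $w^4s$ satisfy
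$$\chi(F\setminus N(b))\le3w^2s+31m\le4w^2s .$$
Lemma 2.1 now gives $\chi(F)\le w^4s+8w^4s<w^5s$, a contradiction. ∎

**Lemma 3.5.** *If $\mu\ge w^{10}m$ and $\chi(X)>w^{11}\mu$, then $X$ contains two sets of chromatic number greater than $\mu$, each sparse to the other.*

*Proof.* Apply Lemma 2.3 with parameter $w^4\mu$, and then Lemma 3.3 with parameter $w^3\mu$. We obtain $A,B\subseteq X$, both of chromatic number greater than $w^3\mu$, with $A$ sparse to $B$.

By Lemma 3.4, the vertices $b\in B$ with $\chi(A\setminus N(b))\le2\mu$ form a set of chromatic number at most $w^{10}m\le\mu$. By (S), those with $\chi(B\cap N(b))\le2w\mu$ form a set of chromatic number at most $4w^2\mu$. Choose $c\in B$ in neither set.

The set $Y=A\setminus N(c)$ is sparse to $B$, and $\chi(Y)>2\mu$. By Lemma 3.4 again,
$$R=\{b\in B\cap N(c):\chi(Y\setminus N(b))>\mu\}$$
has $\chi(R)>2w\mu-\mu>w\mu$. Lemma 3.3 gives $R'\subseteq B$ and $Y'\subseteq A$, both of chromatic number greater than $\mu$, with $R'$ sparse to $Y'$. Since $A$ is sparse to $B$, the set $Y'$ is also sparse to $R'$. ∎

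*Proof of Proposition 3.1.* Suppose $\chi(G)>w^{65}m$. Apply Lemma 3.5 to $V$, then within each of the two resulting sets, and so on for five rounds. As $65=10+5\cdot11$, we obtain disjoint sets $A_1,\dots,A_{32}$, each sparse to every other, with $\chi(A_i)>w^{10}m$.

Apply Lemma 3.2 to their union. The resulting set $Z$ has at most 27 vertices, so it misses some $A_i$. Then $\chi(A_i)\le27\cdot2m+31m<w^{10}m$, a contradiction. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* We use induction on $t$. For $t=0$ the conclusion is part of the hypothesis.

Let $t\ge1$ and $m'=w^{(17j+65)(t-1)}m$. For every odd hole $C$, the set $V\setminus N(C)$ contains no $t$ pairwise anticomplete odd holes, so it is $m'$-colourable by induction. Also, every set of chromatic number greater than $m'$ contains an odd hole.

Both properties pass to induced subgraphs. By Proposition 3.1, every $C_5$-free induced subgraph of $G$ has chromatic number at most $m''=w^{65}m'$.

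Thus every $X$ with $\chi(X)>m''$ contains the vertex set $Z$ of an induced $C_5$, and $\chi(V\setminus N(Z))\le m''$. This is (D) with parameter $m''$ and $|Z|=5$. Proposition 2.7 gives $\chi(G)\le w^{17j}m''$, as required. ∎

It remains to treat graphs with no odd hole. Here we also apply Section 2 to the complement.

**Proposition 4.1.** *Let $G$ have no odd hole, and let $w\ge\max\{100,2\omega(G)+1\}$ be an integer. Suppose that either*

* *(a) $G$ has no $t+1$ pairwise anticomplete odd antiholes, or*
* *(b) $G$ has no $t+1$ pairwise complete odd antiholes, and no $w+1$ pairwise anticomplete odd antiholes.*

*Then $\chi(G)\le w^{16t+1}$.*

*Proof.* We use induction on $t$. For $t=0$, apply the strong perfect graph theorem.

Let $t\ge1$, $m=w^{16(t-1)+1}$ and $\nu(X)=\chi(G[X])$. By the same theorem, every $X$ with $\nu(X)>m$ contains an odd antihole of $G$. Every odd antihole has at most $2\omega(G)+1\le w$ vertices.

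In case (a), take $\Gamma=G$, with single vertices as pieces. By induction, the set of vertices anticomplete to an odd antihole is $m$-colourable. So (D) holds.

In case (b), take $\Gamma=\overline G$, with the odd antiholes of $G$ as pieces. The second assumption in (b) gives (P). If $Z$ is an odd antihole of $G$, then $V\setminus N_\Gamma(Z)$ is complete to $Z$ in $G$. By induction it has submeasure at most $m$. So (D) holds here too.

In both cases $\Gamma$ is $C_5$-free, since $C_5$ is self-complementary. Corollary 2.6 gives $\chi(G)\le w^{16}m$. ∎

**Lemma 4.2.** *For $j\ge1$, the graph $H_j$ has gap at least $j$. It also has an induced subgraph $J$ with $|J|-\alpha(J)\omega(J)\ge j$.*

*Proof.* A stable set of $H_j$ meets at most one of the two copies of $H_{j-1}$. If it meets one, it contains at most one of $a,b,c$. If it meets neither, it has at most two vertices. Hence $\alpha(H_j)\le\alpha(H_{j-1})+1$.

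In a partition of $H_j$ into cliques, the clique containing $c$ misses one of $a,b$, say $b$. Neither this clique nor the clique containing $b$ meets the copy of $H_{j-1}$ joined to $a$. Hence $\theta(H_j)\ge\theta(H_{j-1})+2$. The first assertion follows by induction.

Also by induction, $H_j$ contains $2^{j-1}$ pairwise complete copies of $C_5$. Their union $J$ has $|J|=5\cdot2^{j-1}$, $\alpha(J)=2$ and $\omega(J)=2^j$. Thus $|J|-\alpha(J)\omega(J)=2^{j-1}\ge j$. ∎

*Proof of Theorem 1.* We may assume that $G$ is nonempty. Put
$$w=\max\{100,\ 6^{|H_t|},\ 3(t+1)\omega(G)\}.$$
In both cases $G$ is $H_{t+1}$-free, by Lemma 4.2.

Suppose $G$ has $t+1$ pairwise anticomplete odd holes, of lengths $2r_i+1$. Their union has $\alpha=\sum r_i$, $\omega=2$, $\theta=\alpha+t+1$, and $2\alpha+t+1$ vertices. This is impossible in either case.

Next we check that Proposition 4.1 applies to every induced subgraph of $G$ with no odd hole.

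In case 1, every odd antihole has gap one, and the gap is additive over anticomplete sets. So condition (a) holds.

In case 2, the hypothesis is invariant under complementation. The calculation for odd holes, applied to $\overline G$, shows that $G$ has no $t+1$ pairwise complete odd antiholes. Now suppose $G$ has $t+1$ pairwise anticomplete odd antiholes of the same length $2r+1$. Their union has $\alpha=2(t+1)$, $\omega=r$, and $\alpha\omega+t+1$ vertices, which is impossible. There are at most $\omega(G)$ possible lengths. So a family of pairwise anticomplete odd antiholes has at most $t\,\omega(G)\le w$ members, and condition (b) holds.

Thus every induced subgraph with no odd hole is $w^{16t+1}$-colourable. Theorem 2 with $j=t+1$ gives
$$\chi(G)\le w^{(17(t+1)+65)t+16t+1}=w^{17t^2+98t+1}.$$
Since $w/\omega(G)$ is bounded in terms of $t$, the theorem follows. ∎

## 5. Consecutive Ramsey numbers

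**Lemma 5.1.** *If $G$ is triangle-free and contains a 4-cycle, then there is a triangle-free graph $G'$ with $|G'|=|G|+4$ and $\alpha(G')\le\alpha(G)+1$.*

*Proof.* Let $\{a,b\}$ and $\{c,d\}$ be the pairs of opposite vertices of the 4-cycle. Both pairs are nonadjacent.

Replace these four vertices by $x_1,\dots,x_8$, where $x_i$ is adjacent to $x_k$ when $i-k\equiv3,4,5\pmod8$. This eight-vertex graph is triangle-free. Its stable sets are the subsets of three cyclically consecutive vertices. Give $x_1,\dots,x_8$ the respective labels
$$a,\ b,\ a,\ b,\ c,\ d,\ c,\ d .$$
Join each remaining vertex $z$ of $G$ to $x_i$ when $z$ is adjacent in $G$ to the label of $x_i$, with two exceptions:

* omit $zx_4$ if $z$ is adjacent to both $a$ and $b$;
* omit $zx_8$ if $z$ is adjacent to both $c$ and $d$.

Call the resulting graph $G'$.

No vertex $z$ has neighbours in both $\{a,b\}$ and $\{c,d\}$. So the indices of its new neighbours form one of the sets
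$$\emptyset,\quad\{1,3\},\quad\{2,4\},\quad\{1,2,3\},\quad\{5,7\},\quad\{6,8\},\quad\{5,6,7\}.$$
Each of these gives a stable set. The old neighbours of each $x_i$ also form a stable set. Hence $G'$ is triangle-free.

Let $I\cup J$ be a stable set of $G'$, where $I$ consists of old vertices and $J$ of new ones. Call a vertex of the 4-cycle *free* if it has no neighbour in $I$ in $G$.

If $x_i\in J$ and $i\notin\{4,8\}$, then the label of $x_i$ is free. If $x_3,x_4\in J$, then $a$ is free. In that case no edge between $I$ and $x_4$ was omitted, so $b$ is free too. Likewise, if $x_7,x_8\in J$, then $c$ and $d$ are free. There are three cases.

* If $|J|\le1$, we use $|I|\le\alpha(G)$.
* If $|J|=2$, then $J\ne\{x_4,x_8\}$, as these two vertices are adjacent. So some vertex is free, and $|I|\le\alpha(G)-1$.
* If $|J|=3$, then $J$ contains one of $\{x_1,x_2\}$, $\{x_3,x_4\}$, $\{x_5,x_6\}$, $\{x_7,x_8\}$. So two opposite vertices are free, and $|I|\le\alpha(G)-2$.

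In every case $|I\cup J|\le\alpha(G)+1$. ∎

*Proof of Theorem 3.* The values of $R(3,k)$ for $k=4,5,6,7$ are $9,14,18,23$ [13], so we may assume $k\ge7$. Let $G$ be a triangle-free graph on $R(3,k)-1\ge22$ vertices with $\alpha(G)\le k-1$. By adding edges, we may assume that any two nonadjacent vertices have a common neighbour. If $G$ contains a 4-cycle, apply Lemma 5.1.

Suppose it does not. A graph of diameter two and maximum degree at most four has at most 17 vertices. So some vertex $z$ has five neighbours $v_1,\dots,v_5$. These are pairwise nonadjacent, and no two of them have a common neighbour in $G-z$.

Delete $z$, and add pairwise nonadjacent vertices $y_1,\dots,y_5$ with neighbourhoods
$$N(y_i)=(N_G(v_i)\setminus\{z\})\cup\{v_h:h<i\}.$$
These neighbourhoods are stable. So the new graph is triangle-free, and it has $|G|+4$ vertices.

Consider a stable set of the new graph that contains a new vertex, and let $i$ be largest such that it contains $y_i$. It contains no $v_h$ with $h<i$. Remove $y_i$, and replace every other $y_h$ in the set by $v_h$. The result is a stable set of $G$ with one vertex fewer. So the new graph has stability number at most $k$, and $R(3,k+1)\ge R(3,k)+4$. ∎
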